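\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diam}[1]{\langle#1\rangle}

\begin{document}

\title[Prescribed torsion and reduction modulo $3$]{Prescribed torsion and fields of definition of elliptic curves via reduction modulo $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruin and Najman showed that if an elliptic curve over a cubic field has torsion containing $C_2\times C_{14}$, then the field is cyclic and the curve comes from~$\Q$. We give a short proof that can be checked by hand. It needs no equation for $X_1(2,14)$, no $L$-functions and no enumeration of divisor classes. The method also gives their theorem on $16$-torsion over quadratic fields.
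\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve $E$ over a number field $K$, the torsion subgroup of $E(K)$ is finite by the Mordell--Weil theorem. Once the degree of $K$ is fixed, this finite group can impose strong conditions on both $K$ and~$E$. For instance, Bosman, Bruin, Dujella and Najman \cite{bbdn} showed that points of order $13$ or $18$ never occur over imaginary quadratic fields. Bruin and Najman \cite{bn} then found two groups that force $E$ to descend to~$\Q$. We write $C_n$ for a cyclic group of order~$n$.

\begin{theorem}[Bruin--Najman]\label{thm:quadratic}
Let $K$ be a quadratic field and $E/K$ an elliptic curve such that $E(K)$ contains $C_{16}$. Then $E\simeq E_0\times_\Q K$ for an elliptic curve $E_0/\Q$ such that $E_0(\Q)$ contains $C_8$.
\end{theorem}

\begin{theorem}[Bruin--Najman]\label{thm:cubic}
Let $K$ be a cubic field and $E/K$ an elliptic curve such that $E(K)$ contains $C_2\times C_{14}$. Then $K/\Q$ is Galois, and $E\simeq E_0\times_\Q K$ for an elliptic curve $E_0/\Q$.
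\end{theorem}

Our purpose is to simplify the proof of Theorem~\ref{thm:cubic}, the main result of~\cite{bn}. The original proof, which is the only one we know, constructs two trigonal maps on $X=X_1(2,14)$ from the action of a group $G\simeq C_3\times C_3$. It shows that the Jacobian $J$ of $X$ has rank~$0$ by computing $L$-values and applying Kato's theorem. Starting from an equation for $X$, it then determines $J(\Q)\simeq J(\F_3)$ by computer, and tests which of the $432$ elements come from effective divisors of degree~$3$. The later proofs that $J$ has rank~$0$, in \cite[Theorem 4.1]{ds} and \cite[Theorem 3.1]{dehmz}, also rest on Kato's theorem and machine computation.

We keep the group $G$, the prime $3$ and the use of trigonal pencils from~\cite{bn}, and replace the computations by two observations. First, every non-cuspidal point of $X(\F_{27})$ is supersingular, and hence is fixed by a non-trivial element of~$G$. Second, the finiteness of $J(\Q)$ reduces to a $2$-descent in genus~$2$ that is decided by signs at the real places.

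The proof then runs as follows. Let $D$ be the sum of the conjugates of a non-cuspidal cubic point. Modulo~$3$, the divisor $D$ agrees either with a cuspidal divisor or with $gD$ for some $g\ne1$ in~$G$. As $J(\Q)$ is finite, this congruence implies a linear equivalence. So either $gD=D$, or $D$ moves in a pencil. In the latter case $G$ acts on the pencil and cannot act faithfully, so $D$ again has a non-trivial stabilizer. This yields both assertions of the theorem.

Several ingredients have appeared before. Lifting a cuspidal reduction to obtain a linear equivalence is the idea of the rank~$0$ criterion of Derickx and Najman \cite[Proposition 5.2]{dn}. Their Proposition~4.3 also derives the invariance of a divisor from a linear equivalence, which there comes from a Hecke operator. The action of automorphisms of order~$3$ on the trigonal pencils of a curve of genus~$4$ is used in a similar way in~\cite{kkt}. Our curve of genus~$2$ occurs in \cite{bn,kk} and in \cite{ggt}, where the rank of its Jacobian is found with Magma.

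Section~\ref{sec:quadratic} contains three standard lemmas and, as a first application, a proof of Theorem~\ref{thm:quadratic}. In Section~\ref{sec:cubic}, which depends only on \S\,\ref{sec:tools}, we prove Theorem~\ref{thm:cubic}.

\section{Elliptic curves over quadratic fields with torsion $C_{16}$}\label{sec:quadratic}

\subsection{Reduction and descent}\label{sec:tools}

Let $X$ be $X_1(16)$ or $X_1(2,14)$, and let $N=16$ or $14$ accordingly. We write $J$ for the Jacobian of $X$ and $Y$ for the non-cuspidal locus. Recall from \cite{dr,km} that $X$ is smooth and projective over $\Z[1/N]$ with geometrically connected fibres, and that $Y$ is a fine moduli scheme. The cusps form a finite \'etale scheme over $\Z[1/N]$ and are defined over $\Q(\zeta_N)$. Divisors on $X$ are understood to be $\Q$-rational, and a bar denotes reduction modulo~$3$.

\begin{lemma}\label{lem:reduction}
Suppose that $J(\Q)$ is finite, and let $D$ and $D'$ be effective divisors on~$X$.
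\begin{enumerate}
\item If $\overline D=\overline{D'}$, then $D\sim D'$.
\item If $\overline D$ is supported on the cusps, then $D$ is linearly equivalent to an effective divisor supported on the cusps.
\end{enumerate}
\end{lemma}

\begin{proof}
Reduction at an odd prime of good reduction is injective on the torsion of $J(\Q)$ \cite[Appendix]{katz}, which gives~(1).

The prime $3$ is inert in the field of definition of every cusp. For $X_1(2,14)$ this holds because $3$ is a primitive root modulo~$7$. For $X_1(16)$ it holds because the fields in question are $\Q$, $\Q(i)$, $\Q(\sqrt2)$ and $\Q(\zeta_{16})^+$; see \cite[\S\,2]{dehmz}. Hence every effective cuspidal divisor over $\F_3$ is the reduction of one over~$\Q$, and (2) follows from~(1).
\end{proof}

\begin{lemma}\label{lem:galois}
Let $K/\Q$ be cyclic of degree $d$, with Galois group generated by~$\sigma$. Let $E/K$ be an elliptic curve and $P\in E(K)$ a point of order $n\ge5$. Suppose that there is a $K$-isomorphism $\mu\colon E^\sigma\to E$ with $\mu(P^\sigma)=aP$, where $a^d\equiv1\pmod n$. Then $E$ has a model over $\Q$ on which every multiple $R$ of $P$ with $aR=R$ is rational.
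\end{lemma}

\begin{proof}
The automorphism $\mu\circ\mu^\sigma\circ\dots\circ\mu^{\sigma^{d-1}}$ of $E$ sends $P$ to $a^dP=P$. It is the identity, since any other automorphism has at most four fixed points. Thus $\mu$ is a Galois descent datum. The rational points of the resulting model are the $R\in E(K)$ with $\mu(R^\sigma)=R$.
\end{proof}

We also need the usual $2$-descent map; see \cite{schaefer} or \cite[\S\,4]{stoll}. Let $f\in\Z[t]$ be monic and squarefree of degree~$5$, and let $B$ be the Jacobian of the curve $w^2=f(t)$. Every element of $B(\Q)$ is the class of a $\Q$-rational divisor $\sum n_j(t_j,w_j)$ of degree~$0$ supported on affine points with $w_j\ne0$. For each root $\alpha$ of $f$, put
$$
\delta_\alpha=\prod_j(t_j-\alpha)^{n_j}\in\Q(\alpha)^\times.
$$
These elements define an injective homomorphism
$$
B(\Q)/2B(\Q)\hookrightarrow\prod_\alpha\Q(\alpha)^\times/\Q(\alpha)^{\times2},
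$$
where $\alpha$ runs over the roots of $f$ up to conjugacy. The product of the $\delta_\alpha$ over all five roots is $(\prod w_j^{n_j})^2$, a square in~$\Q$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item The element $\delta_\alpha$ has even valuation at every prime of\/ $\Q(\alpha)$ not dividing $f'(\alpha)$.
\item If $\alpha_1<\dots<\alpha_{2m+1}$ are the real roots of $f$, then $\delta_{\alpha_1}>0$, and $\delta_{\alpha_{2k}}\delta_{\alpha_{2k+1}}>0$ for $1\le k\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $\delta_\alpha$ is a product of powers of norms of elements $t_j-\alpha$ from $\Q(\alpha,t_j,w_j)$ to $\Q(\alpha)$. So it suffices to show that $e=v(t_j-\alpha)$ is even for each normalized valuation $v$ of the larger field above the given prime. If $e<0$, then $2v(w_j)=5e$. If $e>0$, then $f(t_j)/(t_j-\alpha)$ is congruent to the unit $f'(\alpha)$, so $2v(w_j)=e$.

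(2) Pairs of complex conjugate points contribute positive factors. A real point has $f(t_j)>0$, so $t_j$ exceeds $\alpha_1$ and lies in no interval $[\alpha_{2k},\alpha_{2k+1}]$.
\end{proof}

\subsection{Quadratic points on $X_1(16)$}

The curve $X=X_1(16)$ has the equation
$$
w^2=f(t)=t(t^2+1)(t^2+2t-1),
$$
and its hyperelliptic involution is the diamond operator $\diam9$; see \cite[\S\,4]{dncyclic} and \cite[\S\,4.5]{bbdn}. The final step below is the same as in~\cite{bn}.

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
We first show that $J(\Q)$ is finite. The least real root of $f$ is the unit $\beta=-1-\sqrt2$, and $f'(0)=-1$, $f'(i)=4(1-i)$, $f'(\beta)=8\beta^2$. Both $\Z[i]$ and $\Z[\sqrt2]$ are principal ideal domains. By Lemma~\ref{lem:local} and the product relation, we have modulo squares
$$
\delta_i=i^a(1+i)^b,\qquad\delta_\beta=(1+\sqrt2)^c(\sqrt2)^d,\qquad\delta_0=(-1)^{c+d}2^{b+d},
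$$
with $a,b,c,d\in\{0,1\}$. Moreover $b=d$, since $\delta_0$ has even valuation at~$2$. Thus $J(\Q)/2J(\Q)$ has order at most~$8$. As $f$ has three irreducible factors, $J(\Q)[2]$ has order~$4$, so the rank is at most~$1$. The rank is even, because $\diam3^2=-1$ on~$J$. Hence it is~$0$.

Next, $Y(\F_9)$ is empty. Indeed, an elliptic curve over $\F_9$ with at least $16$ points attains the Hasse bound, so its Frobenius is $-3$ and its $\F_9$-points are killed by~$4$.

Now let $s=(E,P)\in Y(K)$, and let $\sigma$ generate $\Gal(K/\Q)$. The reduction of $D=s+s^\sigma$ is supported on $\F_9$-points, hence on cusps. By Lemma~\ref{lem:reduction}(2) we have $h^0(D)\ge2$, so $D$ is a fibre of the hyperelliptic map. Thus $s^\sigma=\diam9s$, and Lemma~\ref{lem:galois} applies with $a=9$ and $R=2P$.
\end{proof}

\section{Elliptic curves over cubic fields with torsion $C_2\times C_{14}$}\label{sec:cubic}

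From now on $X=X_1(2,14)$. We regard $Y$ as classifying tuples $(E,P,T_1,T_2,T_3)$, where $P$ has order~$7$ and $T_1,T_2,T_3$ are the three points of order~$2$. The group $S_3\times(\Z/7\Z)^\times$ acts on $X$ over $\Z[1/14]$ by permuting the $T_i$ and multiplying~$P$. We put
$$
G=A_3\times\{1,2,4\}\simeq C_3\times C_3.
$$

We use two classical facts. First, $X_1(14)$ is an elliptic curve with exactly six rational points, all of them cusps; it is the curve 14a4 of~\cite{cremona}. In particular, $Y(\Q)$ is empty. Second, $X_1(7)$ is the projective $t$-line, with universal curve
$$
y^2+(1+t-t^2)xy+(t^2-t^3)y=x^3+(t^2-t^3)x^2
$$
of discriminant $t^7(t-1)^7h(t)$, where $h(t)=t^3-8t^2+5t+1$; see \cite[Table~3]{kubert}.

\subsection{Geometry of $X_1(2,14)$}

\begin{lemma}\label{lem:quotients}
The quotient of $X$ by any transposition in $S_3$ is $X_1(14)$, and $X/A_3$ is the curve $w^2=t(t-1)h(t)$ of genus~$2$. The genus of $X$ is~$4$.
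\end{lemma}

\begin{proof}
The cover $X\to X_1(7)$ is Galois with group $S_3$, and $\Q(X)$ is the splitting field of the $2$-division cubic over $\Q(t)$. The quotient by a transposition remembers $P$ and one point of order~$2$. The fixed field of $A_3$ is generated by a square root of the discriminant.

The cover is \'etale over $Y_1(7)$. Its ramification indices at the cusps are at most~$2$, because $\Gamma(2)$ contains the square of every parabolic element of $\mathrm{SL}_2(\Z)$. So the cyclic triple cover $X\to X/A_3$ is unramified, and $X$ has genus $3(2-1)+1=4$.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $D$ be a closed point of degree $3$ on $X_\Q$ with $h^0(D)\ge2$. Then $gD=D$ for some $g\ne1$ in~$G$.
\end{lemma}

\begin{proof}
The divisor $D$ is special, so $h^0(D)=2$ by Clifford's theorem. Since $D$ is irreducible, it is the polar divisor of a function $\varphi\in\Q(X)$. For $g\in G$, the function $\psi=\varphi\circ g^{-1}$ has polar divisor~$gD$. If $1,\varphi,\psi,\varphi\psi$ are linearly dependent, then $\psi$ is a fractional linear function of $\varphi$, so $gD\sim D$. Otherwise $h^0(D+gD)\ge4$, and Riemann--Roch gives $gD\sim K_X-D$, where $K_X$ is a canonical divisor.

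The $G$-orbit of the class of $D$ therefore has at most two elements. As $G$ has odd order, it fixes this class, and so acts on $|D|\simeq\PP^1$. The action is not faithful, because subgroups of odd order of $\mathrm{PGL}_2(\mathbb C)$ are cyclic.
\end{proof}

\begin{lemma}\label{lem:supersingular}
The sets $Y(\F_3)$ and $Y(\F_9)$ are empty, and every point of $Y(\F_{27})$ is fixed by some $g\ne1$ in~$G$.
\end{lemma}

\begin{proof}
Let $z=(E,P,T_1,T_2,T_3)\in Y(\F_q)$ with $q\in\{3,9,27\}$. Then $28$ divides $\#E(\F_q)$, so the Hasse bound forces $q=27$ and $\#E(\F_q)=28$. The trace of Frobenius is~$0$, and hence $E$ is supersingular. Write
$$
E\colon y^2=(x-e_1)(x-e_2)(x-e_3),\qquad T_i=(e_i,0).
$$
In characteristic $3$ the Hasse invariant is the coefficient of $x^2$ \cite[Theorem V.4.1(a)]{silverman}, so $e_1+e_2+e_3=0$. Equivalently,
$$
e_2-e_1=e_3-e_2=e_1-e_3.
$$
Thus $(x,y)\mapsto(x+e_2-e_1,y)$ is an automorphism of $E$ of order~$3$, defined over $\F_{27}$, that permutes the $T_i$ cyclically. It preserves the unique subgroup of order $7$ of $E(\F_{27})$, so it sends $P$ to $aP$ with $a^3\equiv1\pmod7$. Therefore $z=(E,aP,T_2,T_3,T_1)$ with $a\in\{1,2,4\}$.
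\end{proof}

\subsection{Proof of the main theorem}

\begin{proposition}\label{prop:rank}
The group $J(\Q)$ is finite.
\end{proposition}

\begin{proof}
We begin with the Jacobian $B$ of $X/A_3$, taking $f(t)=t(t-1)h(t)$. We have $h(-1)=-13$, $h(0)=1$ and $h(1)=-1$. So $h$ is irreducible and has three real roots, exactly one of which is negative. For a root $\theta$, both $\theta$ and $\theta-1$ are units. The discriminant of $h$ is $7^4$, so $F=\Q(\theta)$ is the cyclic cubic field $\Q(\zeta_7)^+$. It has class number~$1$, its Minkowski bound being $14/9$, and it has a single prime $\mathfrak p$ above~$7$, of norm~$7$. The three conjugates of $\theta$ are units whose signs generate $\{\pm1\}^3$. As the units modulo squares form a group of order~$8$, every totally positive unit of $F$ is a square.

Consider an element of $B(\Q)$ for which all five real numbers $\delta_\alpha$ are positive. Since $f'(0)=f'(1)=-1$, Lemma~\ref{lem:local}(1) shows that $\delta_0$ and $\delta_1$ are squares. By the product relation, the norm of $\delta_\theta$ is then a square, so $\delta_\theta$ has even valuation at~$\mathfrak p$. Its other valuations are even by Lemma~\ref{lem:local}(1), because $f'(\theta)=\theta(\theta-1)h'(\theta)$ has norm $\pm7^4$. Thus $\delta_\theta$ is a square times a totally positive unit, and so is a square. Our element therefore lies in $2B(\Q)$.

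This shows that the signs of the $\delta_\alpha$ embed $B(\Q)/2B(\Q)$ in $\{\pm1\}^5$. By Lemma~\ref{lem:local}(2), the image has order at most~$4$. The classes of $(0,0)-\infty$ and $(1,0)-\infty$ already generate a subgroup $C_2\times C_2$ of $B(\Q)$, so $B(\Q)$ has rank~$0$.

Now put $V=J(\Q)\otimes\Q$. For a subgroup $H\subseteq S_3$, the endomorphism $\sum_{\gamma\in H}\gamma$ of $J$ factors through the Jacobian of $X/H$. So $V^H=0$ whenever that Jacobian has rank~$0$. By Lemma~\ref{lem:quotients}, a transposition has no non-zero fixed vector in $V$, and hence acts as~$-1$. It follows that $A_3$ acts trivially, and $V=V^{A_3}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The curve $E$ gives a point $s=(E,P,T_1,T_2,T_3)$ of $Y(K)$. As $Y(\Q)$ is empty, $\Q(s)=K$, and the sum $D$ of the conjugates of $s$ is a closed point of degree~$3$. We claim that $gD=D$ for some $g\ne1$ in~$G$. By Lemma~\ref{lem:pencil}, we may assume that no other effective divisor is linearly equivalent to~$D$.

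By Proposition~\ref{prop:rank} and Lemma~\ref{lem:reduction}(2), the support of $\overline D$ then contains a non-cuspidal point~$z$. This point has degree at most $3$ over~$\F_3$. By Lemma~\ref{lem:supersingular}, it has degree exactly $3$ and is fixed by some $g\ne1$ in~$G$. So $\overline D$ is the sum of the conjugates of $z$. Since $g$ is defined over $\F_3$, we get $\overline{gD}=\overline D$. Lemma~\ref{lem:reduction}(1) gives $gD\sim D$, and hence $gD=D$. This proves the claim.

Write $g=(\rho,a)$ with $\rho\in A_3$ and $a\in\{1,2,4\}$. As $K$ has a real embedding, the only automorphisms of $E$ over $K$ are $\pm1$. These fix each $T_i$ and send $P$ to $\pm P$, so $gs\ne s$. Hence $s$, $gs$ and $g^2s$ are distinct, and they are the three conjugates of~$s$. They all lie in $Y(K)$, so $K/\Q$ is Galois, and $s^\sigma=gs$ for a generator $\sigma$ of $\Gal(K/\Q)$. In particular, $(E^\sigma,P^\sigma)\simeq(E,aP)$ over~$K$. Since $a^3\equiv1\pmod7$, Lemma~\ref{lem:galois} shows that $E$ descends to~$\Q$.
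\end{proof}

\begin{remark}
By Lemma~\ref{lem:supersingular}, if $E$ has good reduction at a prime above~$3$, then $3$ is inert in $K$ and the reduction is supersingular. This case does occur: the example in \cite[\S\,3.2]{bn} is a base change of the curve 1922c1, whose conductor is prime to~$3$. So an argument that treats only cuspidal reduction at $3$ cannot prove the theorem.
\end{remark}

\end{document}
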